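\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\hk}{hk}

\begin{document}
\title[Crystals for arbitrary Borel subalgebras]
{Crystal graphs for arbitrary Borel subalgebras of general linear Lie
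superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Borel subalgebra of $\gl_{m|n}$, we classify the connected components
of the crystal of tensor powers of the natural representation. Each component
has a unique element of highest weight and is determined by that weight, and we
list the weights that occur. The characters of the components form a
$\mathbb{Z}$-basis of the ring of polynomials satisfying one symmetry or
cancellation condition for each simple root.
\end{abstract}

\maketitle

\section{Introduction}

Benkart, Kang and Kashiwara \cite{BKK} attached a crystal graph to each
irreducible polynomial representation of $\gl_{m|n}$. For the standard Borel
subalgebra these crystals are connected, and their characters span the ring of
supersymmetric polynomials. There are, however, $\binom{m+n}{m}$ conjugacy
classes of Borel subalgebras, one for each shuffle $\cS$ of $m$ even and $n$ odd
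letters, and the crystal $\W_\cS$ of tensor powers of the natural representation
depends on $\cS$. Kwon \cite{Kw} showed that when the parities alternate, the
components of $\W_\cS$ are indexed by compositions and their characters are the
super fundamental quasi-symmetric functions. He also treated a run of even
letters followed by an alternating sequence. In these cases he described the
span of the characters by symmetry and cancellation conditions.

In this paper we remove the restriction on the Borel subalgebra. Our main result
(Theorems \ref{main} and \ref{ring}) says that for \emph{every} $\cS$, each
connected component of $\W_\cS$ has a unique element of highest weight, two
components are isomorphic exactly when their highest weights agree, and their
characters form a $\mathbb{Z}$-basis of the ring of polynomials that are
symmetric at each even simple root and have the cancellation property at each
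odd one. The highest weights are given by an explicit formula. They are indexed
by an integer $0\le d\le\min(m,n)$, a degree of atypicality, and a tuple of
partitions whose format is determined by the places where $2d+1$ consecutive
letters of $\cS$ alternate in parity. For $d=0$ the character factorizes. For
$d>0$ we do not obtain a closed character formula, or a tableau model as simple
as Kwon's. The classification and the basis theorem extend to all infinite
alphabets $s_1<s_2<\cdots$, which include those of \cite{Kw}.

In general a component has many elements killed by all raising operators, so
the argument of \cite{Kw} does not apply. We delete instead an even and an odd
letter which do not occur in a word, and induct. This leads from Borel
subalgebras to a larger class of objects, ribbons of boxes, which is closed
under deletion. The deletion is modelled on the Duflo--Serganova functor, whose
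effect on characters was determined by Hoyt and Reif \cite{HR}. Our gluing lemma
adapts Newman's diamond lemma \cite{Ne} and the reduction to rank two familiar
for ordinary crystals \cite{St03}.

The basis theorem contains the characterizations of Stembridge \cite{St85} and
Kwon \cite{Kw}; for the alternating case see also Aval, F\'eray, Novelli and
Thibon \cite{AFNT}. Tableaux and branching rules for general Borel subalgebras
are studied in \cite{CPT}, and crystal bases for general parity sequences in
\cite{KY}. We know of no earlier classification of the components beyond the
families in \cite{BKK,Kw} and their images under the evident symmetries.

Section 2 identifies the sets of words for all Borel subalgebras. Section 3
introduces ribbons, and Section 4 treats the straight ones. We classify the
components in Section 5, find their highest weights in Section 6, and describe
the character ring in Section 7.

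\section{Crystal graphs for general linear Lie superalgebras}

\subsection{Words and tableaux}
Let $\cS$ be a linearly ordered $\mathbb{Z}_2$-graded set, finite until Section
7.2, with even letters $x_1<\dots<x_m$ and odd letters $y_1<\dots<y_n$. The set
$\W_\cS$ of words carries the crystal structure of \cite[\S2]{Kw}. Each
successive pair of letters gives a raising and a lowering Kashiwara operator.
For letters of equal parity they obey the usual tensor product rule, with the
factors reversed in the odd case. For a pair $x_i<y_j$ (resp.\ $y_j<x_i$) they
act on the leftmost (resp.\ rightmost) letter of the word that belongs to the
pair.

We write weights as monomials in the letters, so $\ch C=\sum_{w\in C}\wt(w)$.
For monomials of equal degree, $\Lambda\ge\Lambda'$ means that $\Lambda$ has at
least the degree of $\Lambda'$ in every initial interval of $\cS$. An element of
a set is \emph{highest} if its weight is strictly greater than that of every
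other element.

Let $\B(\lambda)$ be the set of semistandard tableaux of shape $\lambda$. We read
a tableau row by row from the top, each row from right to left. Let $\bP(w)$ and
$\bQ(w)$ be the insertion and recording tableaux of $w$ under column insertion,
and let $w|_I$ be the subword of letters in $I$. Put
$\hk(a,b)=\{(i,j)\mid i\le a\text{ or }j\le b\}$. We use the following facts.

\begin{itemize}
\item[(T1)] The map $w\mapsto(\bP(w),\bQ(w))$ is a bijection onto pairs of a
semistandard and a standard tableau of the same shape. The reading words of
$\B(\lambda)$ form one fibre of $\bQ$. Given the length of $u$, the tableau
$\bQ(uv)$ determines $\bQ(u)$ and $\bQ(v)$.
\item[(T2)] For an interval $I$, $\bP(w|_I)$ depends only on $\bP(w)$. Replace
$I$ by any ordered graded alphabet, and $w|_I$ by a word $v$ in that alphabet
with $\bQ(v)=\bQ(w|_I)$. The new word $w'$ has $\bQ(w')=\bQ(w)$, and $\bP(w')$
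depends only on $\bP(w)$ and $\bP(v)$.
\item[(T3)] If all letters of one parity precede all letters of the other, the
connected components of $\W_\cS$ are the fibres of $\bQ$.
\item[(T4)] $\B(\lambda)\neq\emptyset$ if and only if $\lambda\subset\hk(m,n)$.
Its highest element $H_\lambda$ has in position $(i,j)$ the smaller of $x_i,y_j$
(a letter not in $\cS$ being ignored). The characters $hs_\lambda$ do not depend
on the shuffle and are linearly independent. If $\lambda$ is an $m\times n$
rectangle with $\mu$ attached on the right and the conjugate of $\nu$ below, then
$hs_\lambda=\prod_{i,j}(x_i+y_j)\,s_\mu(x)s_\nu(y)$.
\end{itemize}
By standardization, (T1) and (T2) reduce to the properties of Knuth and dual
Knuth equivalence of permutations \cite{Fu,Ha}. For (T3) see \cite{BKK}, and for
(T4) see \cite{BR}. Reversing all words and exchanging the parities transposes
$\bP$ and preserves the fibres of $\bQ$. This is what we mean by
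\emph{symmetry} below.

\subsection{Changing the Borel subalgebra}
We draw a shuffle as a lattice \emph{path} from $(0,0)$ to $(m,n)$, with a step
down for each $x_i$ and a step right for each $y_j$. Lattice points are ordered
componentwise. A \emph{rectangle} $R=[o_R,t_R]$ may have height or width zero.
Its letters are the steps of any path from $o_R$ to $t_R$. The \emph{cell}
$(i,j)$ is the unit square with letters $x_i,y_j$. We say that $R$
\emph{precedes} $R'$ if $t_R\le o_{R'}$.

Suppose two paths differ by changing a successive pair $x<y$ into $y<x$. The
\emph{flip} between their sets of words replaces the subword $a_1a_2\cdots a_r$
in the letters $x,y$ by $a_2\cdots a_ra_1$. It preserves the weight. It also
preserves the recording tableau of this subword: that tableau is a hook, and
$k\ge2$ lies in its first column exactly when the $k$th letter is $y$ (if $x<y$)
or the $(k-1)$st letter is $y$ (if $y<x$).

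Flips on disjoint pairs of letters commute. Every path is obtained from
$x_1\cdots x_my_1\cdots y_n$ by flipping the cells of a Young diagram one at a
time, and any two ways of doing so differ by such commutations. Hence the flips
identify the sets of words for all paths with a single set $\W=\W_{m,n}$, on
which the weight is well defined.

Given a rectangle $R$, choose a path through $o_R$ and $t_R$. An
\emph{$R$-move} replaces $w|_R$ by a word with the same recording tableau. By
(T2) this notion is independent of the path. The map $\bP_R(w)=\bP(w|_R)$
identifies the elements reached from $w$ with the set $\B_R(\lambda)$ of tableaux
in the letters of $R$, where $\lambda=\sh_R(w)$ is the shape of $\bP_R(w)$. We
specify a move by its target tableau. If $R'\subset R$, an $R'$-move is an
$R$-move, and its effect can be read from $\bP_R$. If $R$ precedes $R'$, their
moves commute and neither changes the tableau of the other.

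For a set $\Sigma$ of rectangles, a \emph{$\Sigma$-class} is an equivalence
class for the moves of its members. A \emph{$\Sigma$-morphism} is a
weight-preserving map on a union of classes which preserves $\bP_R$ and commutes
with $R$-moves for all $R\in\Sigma$. It has the same property for all
subrectangles of members of $\Sigma$. It maps each class onto a class, and is
determined on a class by one value. We allow a morphism to take values in a
disjoint union of copies of $\W$.

\subsection{Deleting two letters}
Put $\one=(1,1)$ and $\W'=\W_{m-1,n-1}$. For a cell $c=[z,z+\one]$, define
$\iota_c:\W'\to\W$ by choosing a path through $z$, inserting the letters of $c$
into the alphabet at $z$, and renumbering the later letters. This does not
depend on the choices. Its image consists of the elements in which neither
letter of $c$ occurs.

Under $\iota_c$, a rectangle $R$ preceding $c$ corresponds to $R$, and one
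following $c$ corresponds to $R-\one$. If $c\subset R$, put
$R^\flat=[o_R,t_R-\one]$. Then $\bP_R(\iota_cu)$ is $\bP_{R^\flat}(u)$
renumbered, and $\iota_cu,\iota_cu'$ lie in one $R$-class if and only if $u,u'$
lie in one $R^\flat$-class.

\begin{lem}\label{slide}
\begin{itemize}
\item[(1)] If the cells $c,c'$ share an edge, then $\iota_{c'}u$ is obtained from
$\iota_cu$ by a sequence of Kashiwara operators of $c$ and $c'$ that depends
only on $\wt(u)$.
\item[(2)] Let $V\supset c$ consist of three consecutive cells of a row or
column. If $u,u'$ lie in one $V^\flat$-class, then $\iota_cu,\iota_cu'$ are
connected by moves in the cells of $V$.
\end{itemize}
\end{lem}

\begin{proof}
By symmetry the cells lie in a column, with odd letter $y$. Take a path
containing $x_i<y<x_{i+1}$, and a word without $y$ in which every $x_i$ is to
the right of the rightmost $x_{i+1}$. The two raising operators turn this
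$x_{i+1}$ into $y$ and then into $x_i$. Repeating this proves (1).

For (2), call the even letters of $V$ $x_1,x_2,x_3$, and work in
$\B_V(\lambda)$ with $\lambda=(\lambda_1,\lambda_2)$. The $V^\flat$-class consists
of the tableaux $U_k$ with $k$ entries $x_1$, for $\lambda_2\le k\le\lambda_1$.
Fix $k>\lambda_2$ and put $l=\lambda_2+1$. For $0\le s\le\lambda_2$, let $T_s$
have the rows
\[
x_1^{k-l+s}\,x_2^{l-s}\,x_3^{\lambda_1-k}\qquad\text{and}\qquad
x_2^{s}\,x_3^{\lambda_2-s}.
\]
By the first paragraph, $T_0$ is connected to $\iota_cU_k$, and $T_{\lambda_2}$ to
$\iota_cU_{k-1}$. Let $s<\lambda_2$. In the order $x_1<x_2<y<x_3$, a raising
operator turns the first $x_3$ in the second row of $T_s$ into $y$. The flip to
$x_1<y<x_2<x_3$ changes the subword $x_2^{l-s}yx_2^s$ into
$x_2^{l-s-1}yx_2^{s+1}$. A raising operator now turns $y$ into $x_1$, which gives
$T_{s+1}$.
\end{proof}

\section{Ribbons of boxes}

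\subsection{Ribbons and Borel subalgebras}
\begin{df}
A \emph{ribbon} $\Theta$ on the $m\times n$ grid consists of a set of
\emph{$x$-cuts} $0<a<m$, a set of \emph{$y$-cuts} $0<b<n$, and a linear order
$\prec$ on their disjoint union that extends the natural order on each. If
$mn=0$, no cuts are allowed.
\end{df}

The cuts divide the even letters and the odd letters into intervals, called
\emph{blocks}. The first \emph{box} of $\Theta$ is the rectangle $X\times Y$
spanned by the first even and the first odd block. Going through the cuts in
order, we get the next box by passing to the next even block at an $x$-cut and
to the next odd block at a $y$-cut. We also write $\Theta$ for the set of boxes,
and $E$ for the set of their cells. Thus $(i,j)\notin E$ exactly when there are an
$x$-cut $a$ and a $y$-cut $b$ with
\begin{equation}\label{conflict}
a\prec b,\ i\le a,\ j>b,\qquad\text{or}\qquad b\prec a,\ j\le b,\ i>a.
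\end{equation}
For $mn\ne0$ the set $E$ is a \emph{band}: its rows are intervals $[l_i,r_i]$ with
$l_1=1$, $r_m=n$ and $l_i\le l_{i+1}\le r_i\le r_{i+1}$.

\begin{df}\label{thetad}
For $0\le d\le\min(m,n)$, the ribbon $\Theta_d(\cS)$ on the $(m-d)\times(n-d)$
grid is defined as follows. Consider the strings of $2d+1$ consecutive letters of
$\cS$ that alternate in parity. A string with odd ends, preceded by $a$ even
letters, gives the $x$-cut $a$ if $0<a<m-d$. A string with even ends, preceded by
$b$ odd letters, gives the $y$-cut $b$ if $0<b<n-d$. The cuts are ordered as the
strings are.
\end{df}

The blocks of $\Theta_0(\cS)$ are the maximal runs of letters of equal parity,
and its boxes are spanned by adjacent runs. So by (T3), \emph{the
$\Theta_0(\cS)$-classes are the connected components of $\W_\cS$}. An isomorphism
of classes is an isomorphism of crystals.

\subsection{The derived ribbon}
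Let $m,n\ge1$. The \emph{derived ribbon} $\Theta'$ lives on the
$(m-1)\times(n-1)$ grid. It keeps the $x$-cut $a$ of $\Theta$ if $a+1$ is also
an $x$-cut and some $y$-cut lies between the two. It keeps $y$-cuts by the
symmetric rule, and inherits the order. Write $E'$ for its set of cells. By
\eqref{conflict}, for $1\le a\le m-2$,
\begin{equation}\label{three}
\text{$a$ is not an $x$-cut of $\Theta'$}\iff
\text{rows $a$ and $a+2$ of $E$ share a column},
\end{equation}
and symmetrically for $y$-cuts. Let $E^\circ$ be the set of cells of the smaller
grid that lie in $E$ or in $E-\one$.

\begin{lem}\label{geom}
\begin{itemize}
\item[(1)] $\Theta_d(\cS)'=\Theta_{d+1}(\cS)$ for $d<\min(m,n)$.
\item[(2)] If $m,n\ge2$, then $E^\circ$ is a band which lies in $E'$ and meets
every box of $\Theta'$.
\item[(3)] If a box $A$ of $\Theta$ avoids the last (resp.\ first) row and column,
then $A$ (resp.\ $A-\one$) lies in a box of $\Theta'$.
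\item[(4)] If $R$ is a rectangle of cells of $E$, then $R^\flat$ lies in a box of
$\Theta'$. If $R$ meets the last row or column, then $[o_R,(m-1,n-1)]$ lies in
the last box of $\Theta'$.
\end{itemize}
\end{lem}

\begin{proof}
(1) A string of length $2d+3$ giving the $x$-cut $a$ contains three strings of
length $2d+1$, which give cuts $a\prec b\prec a+1$. Conversely, given such cuts,
the string for $b$ must start at $x_{a+1}$. If $d\ge1$, the three strings then
start at consecutive letters, so their union alternates. If $d=0$, both
neighbours of $x_{a+1}$ are odd. The order of the cuts is clearly retained.

(2) Row $i$ of $E^\circ$ is the interval from $\max(1,\min(l_i,l_{i+1}-1))$ to
$\min(n-1,\max(r_i,r_{i+1}-1))$, so $E^\circ$ is a band. Suppose an $x$-cut $a$ and
a $y$-cut $b$ are kept and $a\prec b$. Some $x$-cut lies between $b$ and $b+1$, so
$a+1\prec b+1$. The case $b\prec a$ is symmetric. By \eqref{conflict},
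$(i,j)\notin E'$ therefore implies that neither $(i,j)$ nor $(i+1,j+1)$ is in $E$.
Finally, a band inside $E'$ passes through every box.

(3) A rectangle of cells of $E'$ that is not crossed by a cut lies in a box. A cut
of $\Theta'$ crossing $A$ or $A-\one$ would give a cut of $\Theta$ crossing $A$.

(4) If $R$ meets the last row or column, \eqref{three} shows that $\Theta'$ has no
cut beyond $o_R$. Otherwise the cells of $R$ lie in $E'$, and by \eqref{three} no
cut of $\Theta'$ crosses $R^\flat$.
\end{proof}

By Lemma \ref{slide}(1), the $\Theta$-class of $\iota_cu$ is the same for all
$c\in E$.

\begin{prop}\label{connect}
If $u,u'$ lie in one $\Theta'$-class and $c\in E$, then $\iota_cu,\iota_cu'$ lie in
one $\Theta$-class.
\end{prop}

\begin{proof}
Let $\cG$ be the set of rectangles $R$ in the smaller grid such that $R$-moves on
$u$ preserve the $\Theta$-class of $\iota_cu$. It is closed under taking
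subrectangles. By (T3), $R\in\cG$ as soon as $\cG$ contains every rectangle
spanned by two consecutive steps of one of the two boundary paths of $R$.

Suppose $a$ is not an $x$-cut of $\Theta'$. By \eqref{three} and Lemma
\ref{slide}(2), $\cG$ contains the vertical segment with letters $x_a,x_{a+1}$ at
abscissa $j-1$, where $j$ is a column common to rows $a$ and $a+2$ of $E$. With its
symmetric counterpart, this settles the case $\min(m,n)=1$. Let $m,n\ge2$. Taking
for $c$ the last and the first cell shows that $E^\circ\subset\cG$.

Let $D\supset E^\circ$ be a maximal band of cells of $\cG$, with rows
$[l_i,r_i]$. The segment above has its abscissa between $l_{a+1}-1$ and $r_a$,
because $D\supset E^\circ$. If the segment at abscissa $k$ and the cell
$(a+1,k+1)$ are in $\cG$, then so is the $2\times1$ rectangle to the right of the
segment. In the same way the cell $(a,k)$ lets us move to the left. Hence $\cG$
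contains all cells of rows $a,a+1$ in the columns $l_a,\dots,r_{a+1}$, and all the
vertical segments bounding them. Adding these cells to $D$ gives a band, so rows
$a$ and $a+1$ of $D$ are equal. The same holds for columns.

Since $E^\circ$ meets every box of $\Theta'$, the band $D$ contains every box,
and the two-step rectangles along the boundary of a box are in $\cG$. So every
box of $\Theta'$ is in $\cG$.
\end{proof}

\subsection{Typical classes}
Let $\Sigma$ be a set of boxes of a ribbon. A $\Sigma$-class is \emph{atypical}
if it meets the image of $\iota_c$ for some cell $c$ of $\Sigma$, and
\emph{typical} otherwise. For a path $\pi$ put
\[
\Delta_\Sigma=\prod(x_i+y_j),\qquad
\delta^\pi_\Sigma=\prod\min\nolimits_\pi(x_i,y_j),
\]
with products over the cells of $\Sigma$. A \emph{multipartition} $\bmu$ assigns
to each block $Z$ of $\Sigma$ a partition $\mu^Z$ with at most $|Z|$ parts. Put
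$s_{\bmu}=\prod_Zs_{\mu^Z}(Z)$, and let $M_{\bmu}$ be its highest monomial.

Decomposing a class $C$ into strings for a pair of letters shows that
\begin{equation}\label{cancel}
\ch C\text{ is symmetric in each block},\qquad
\ch C|_{x_i=-y_j}=\ch(C\cap\operatorname{Im}\iota_c)
\end{equation}
for each cell $c=(i,j)$ of $\Sigma$. So $C$ is typical if and only if
$\Delta_\Sigma$ divides $\ch C$.

A \emph{$\pi$-top} for $\Sigma$ is an element of a typical $\Sigma$-class whose
weight is the largest in its class, in the lexicographic order given by $\pi$.
This weight has the form $\delta^\pi_\Sigma M_{\bmu}M$, where $M$ is a monomial in
the letters outside $\Sigma$. A top for $\Sigma$ is a top for every subset of
$\Sigma$. We call $C$ \emph{standard} if $\ch C=\Delta_\Sigma s_{\bmu}M$ for some
$\bmu$ and $M$. Then for every $\pi$ the $\pi$-top of $C$ is unique and is its
highest element.

\section{Crystals of a line}

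A \emph{line} is a ribbon $\Sigma$, drawn in a rectangle $L=X\times Y$ of positive
height and width, whose cuts are all of one kind. By symmetry we may take the
boxes to be $A_s=X\times Y_s$ for $1\le s\le k$. Put $p=|X|$ and $q=|Y|$, and
number the letters of $L$ from $1$. Since all moves take place in $L$, we may work
in $\B_L(\lambda)$. Unless stated otherwise we use the order $X<Y$.

If the shape of $T$ contains $(p,q)$, let $T^+$ be its first $p$ rows and $T^-$
the rest. Then $T^-$ has only odd letters, and
\begin{equation}\label{corner}
T(i,j)\le y_j\qquad(i\le p,\ j\le q),
\end{equation}
because odd letters increase strictly along rows. In particular, $T^+$ and $T^-$
can be chosen independently. Write $v\approx v'$ if two words in $Y$ are connected
by the Kashiwara operators inside the blocks $Y_s$. Call a word $u$ \emph{full} if
$\bP(u)$ has exactly $p$ rows, each of length at least $q$.

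\begin{lem}\label{full}
Let $u$ be full, and let $v$ be a word with even and odd subwords $v_X,v_Y$. Then
\[
\bP(uv)^+=\bP(uv_X),\qquad\bP(uv)^-=\bP(v_Y).
\]
If $\bQ(u'v')=\bQ(uv)$ and $u'$ has the length of $u$, then $u'$ is full, $v'$ and
$v$ have their even letters in the same positions, $\bQ(u'v'_X)=\bQ(uv_X)$, and
$\bQ(v'_Y)=\bQ(v_Y)$.
\end{lem}

\begin{proof}
Insert a letter into $T$. If it is odd, the letter entering column $j$ is at least
$y_j$, so by \eqref{corner} the insertion takes place in $T^-$. If it is even, it
bumps an entry of $T^+$, since $T(p,1)\ge x_p$. A bumping route never moves down,
so the insertion takes place in $T^+$. All the assertions follow.
\end{proof}

Split $Y=Y'Y''$ at a cut, and let the shape of $T$ contain $(p,q)$. Let $S$ be the
same element written in the order $Y'<X<Y''$. It differs from $T$ only in the
subtableau $T_0$ with letters in $X\cup Y'$. Write
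\begin{equation}\label{uv}
S|_{X\cup Y''}=uv,
\end{equation}
where $u$ comes from the first $p$ rows. Then $v_{Y''}=T^-|_{Y''}$. The word $u$ is
a product of $p$ rows, and it contains $|Y''|$ disjoint columns of height $p$,
since the letters of $Y'$ lie in the first $|Y'|$ columns. By Greene's theorem
\cite{Gr}, $u$ is full for $X\times Y''$.

\begin{prop}\label{line}
Let $\lambda\subset\hk(p,q)$.
\begin{itemize}
\item[(1)] If $(p,q)\notin\lambda$, then $\B_L(\lambda)$ is a single atypical
$\Sigma$-class.
\item[(2)] If $(p,q)\in\lambda$, the $\Sigma$-class of $T\in\B_L(\lambda)$ consists
of all $U\in\B_L(\lambda)$ with $U^-\approx T^-$.
\item[(3)] Typical $\Sigma$-classes are standard, and those with equal characters
are isomorphic.
\end{itemize}
\end{prop}

\begin{proof}
(1) A top contains each $x_i$ at least $q$ times, and its even part is highest.
This forces $(p,q)\in\lambda$. So every class in $\B_L(\lambda)$ is atypical. The
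derived ribbon of a line has no cuts by \eqref{three}, so there is only one class
by Proposition \ref{connect}.

(2) We induct on $k$, the case $k=1$ being clear. Take $Y'=Y_1$ in \eqref{uv}, and
put $\Sigma''=\{A_2,\dots,A_k\}$. An $A_1$-move changes $T^-$ only by refilling the
straight shape occupied by $Y_1$. A $\Sigma''$-move replaces $uv$ by some $u'v'$.
By Lemma \ref{full} and induction, it does not change the set of positions below
row $p$ occupied by $X\cup Y_1$, and $v'_{Y''}\approx v_{Y''}$. So all moves
preserve the $\approx$-class of $T^-$.

Conversely, by induction we can remove all odd letters from $\bP(uv)^+$, and hence
from $u$, by $\Sigma''$-moves. An $A_1$-move then fills row $i$ of $T^+$ with $x_i$
for all $i$. On such tableaux the operators inside the blocks $Y_s$ act through
$T^-$ alone. This proves (2).

(3) The classes in (2) are standard by (T4). Call $T$ and $U$, possibly of
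different shapes containing $(p,q)$, \emph{matched} if $T^+=U^+$ and
$\bP(T^-|_{Y_s})=\bP(U^-|_{Y_s})$ for all $s$. By (2), matching is a bijection
between any two classes with the same character. It remains to show that matched
tableaux have the same $\bP_{A_s}$ and stay matched under the same move.

We again induct on $k$. Since $T^-|_{Y_1}$ has straight shape, $T_0=U_0$, and the
claim holds for $A_1$. Let $uv$ and $\tilde u\tilde v$ be the words \eqref{uv} of
$T$ and $U$. Then $u=\tilde u$, and $v_X=\tilde v_X$ in the same positions of the
two tableaux. By Lemma \ref{full}, $\bP(uv)$ and $\bP(\tilde u\tilde v)$ are
matched for $\Sigma''$. By induction they have the same $\bP_{A_s}$ for $s\ge2$,
and they are still matched after a common move. So the new words $u'v'_X$ and
$\tilde u'\tilde v'_X$ have the same insertion tableau. By Lemma \ref{full} they
also have the same recording tableau, so they are equal, and the even letters
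below row $p$ have kept their positions. The letters of $Y_1$ have not moved.
Hence the new tableaux are matched for $\Sigma$.
\end{proof}

\begin{cor}\label{linetop}
Split $Y=Y'Y''$ at a cut, and let $\pi$ have the order $Y'<X<Y''$. An element that
is a $\pi$-top for both lines $X\times Y'$ and $X\times Y''$ is a $\pi$-top for
$\Sigma$.
\end{cor}

\begin{proof}
Let $S$ be its tableau in the order $\pi$, of shape $\lambda$, and let $\beta$ be
the shape occupied by $Y'\cup X$. Suppose $x_i$ occurs $k_i$ times. The first
hypothesis gives $\beta_i=|Y'|+k_i$, and the second gives $k_i\ge|Y''|$. So
$(p,q)\in\lambda$, and \eqref{uv} applies. By the second hypothesis and Lemma
\ref{full}, $u$ has no odd letters and $v_{Y''}$ is highest in its
$\approx$-class. Thus $k_i=\lambda_i-|Y'|$. By Proposition \ref{line}(2), the
exponents of the letters of $X$ and $Y''$ are those of the top for $\Sigma$. By
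the first hypothesis, so are the exponents of the letters of $Y'$.
\end{proof}

\begin{cor}\label{twotops}
Let $\Sigma_1$ be a line inside a set of boxes $\Sigma$, and let $\pi,\rho$ be paths
that differ only inside the rectangle of $\Sigma_1$. The $\pi$-top and the
$\rho$-top of a standard $\Sigma$-class lie in the same $\Sigma_1$-class.
\end{cor}

\begin{proof}
The $\Sigma_1$-class of the $\pi$-top $h$ is standard. Its $\rho$-top has weight
$\wt(h)\,\delta^\rho_{\Sigma_1}/\delta^\pi_{\Sigma_1}
=\wt(h)\,\delta^\rho_{\Sigma}/\delta^\pi_{\Sigma}$.
\end{proof}

\section{Connected components}

Throughout Sections 5.1 and 5.2, $\Theta$ is a ribbon with $m,n\ge1$.

\subsection{A model for typical classes}
Let $\Sigma$ be a set of consecutive boxes of $\Theta$. Divide its cuts into
maximal runs of one kind. The boxes entered through the cuts of a run form an
\emph{arm}, and we add the first box to the first arm. A single box counts as one
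horizontal arm. The arms are lines, alternately horizontal and vertical, and of
two non-consecutive arms one precedes the other. There is a path $\pi_\Sigma$ that
traverses each horizontal arm $X\times Y$ in the order $X<Y$, and each vertical
arm in the order $Y<X$.

\begin{lem}\label{model}
For each multipartition $\bmu$, there is a $\Sigma$-class with character
$\Delta_\Sigma s_{\bmu}$.
\end{lem}

\begin{proof}
Use the order $\pi_\Sigma$. Let $K$ be the set of words that are products of the
following tableaux, in this order:
\begin{itemize}
\item for each horizontal arm $X\times Y$, a tableau in its letters with $|X|$ rows
and $|Y|$ columns, of rectangular shape;
\item for each block $Z$, a tableau in $Z$ of shape $\mu^Z$, conjugated if $Z$ is
odd;
\item for each vertical arm, a rectangular tableau as in the first item.
\end{itemize}
By (T4), $\ch K=\Delta_\Sigma s_{\bmu}$.

The restriction of a word of $K$ to a horizontal arm is $uv$, where $u$ is the
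rectangular factor of that arm. By Lemma \ref{full}, (T1) and Proposition
\ref{line}(2), a move in this arm replaces $u$ by another rectangular tableau and
changes $v$ by Kashiwara operators inside blocks. These operators preserve the
form of every factor. Vertical arms are symmetric. So $K$ is a union of classes,
all typical.

Consider a top in $K$. By Lemma \ref{full}, the rectangular factor of a horizontal
arm has only even letters, and symmetrically that of a vertical arm has only odd
letters. These factors are thus determined, and all operators inside blocks kill
them. The other factors must then be highest. So $K$ has only one top, and is a
single class.
\end{proof}

\subsection{Gluing}
Call a set $\Sigma$ of boxes of $\Theta$ \emph{good} if the following hold.
\begin{itemize}
\item[(G1)] Typical $\Sigma$-classes are standard, and those with equal characters
are isomorphic.
\item[(G2)] For every $\Theta'$-morphism $\psi'$ on $\W'$, there is a
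$\Sigma$-morphism $\psi$ on the union of the atypical $\Sigma$-classes with
$\psi\iota_c=\iota_c\psi'$ for all cells $c$ of $\Sigma$.
\end{itemize}
The map in (G2) is unique, and we call it the \emph{extension} of $\psi'$.

\begin{lem}\label{base}
A line of boxes of $\Theta$ is good. So is the union of two such lines, one of
which precedes the other.
\end{lem}

\begin{proof}
For a line with rectangle $L$, (G1) is Proposition \ref{line}(3). Fix a cell $c$ of
$L$. An atypical class is a whole $L$-class and contains some $\iota_cu$. By Lemma
\ref{geom}(4), $\psi'$ is an $L^\flat$-morphism. Hence there is an $L$-morphism on
this class with $\iota_cu\mapsto\iota_c\psi'u$, and it does not depend on $u$. By
Lemma \ref{slide}(1) it satisfies the required identity for every cell of $L$.

For two lines $\Sigma_1,\Sigma_2$, the moves commute and each class is a product.
This gives (G1). Let $\psi_1,\psi_2$ be the extensions for the two lines. By Lemma
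\ref{geom}(3), $\psi_1$ respects the tableaux and moves of $\Sigma_2$ on the
elements $\iota_cu$ with $c$ in $\Sigma_1$. By commutation it does so wherever it
is defined. So $\psi_1$, and likewise $\psi_2$, is a morphism for the union.

It remains to compare them on a class where both are defined. Let $c$ be a cell
of the earlier line and $c'$ a cell of the later one. The class contains an
element $w=\iota_c\iota_{c'-\one}t=\iota_{c'}\iota_ct$. Both $c$ and $c'-\one$ lie
in $E'$. By Lemma \ref{slide}(1) for $\Theta'$, there is a single $t'$ with
$\psi'\iota_{c'-\one}t=\iota_{c'-\one}t'$ and $\psi'\iota_ct=\iota_ct'$. Therefore
$\psi_1w=\psi_2w$.
\end{proof}

\begin{lem}\label{glue}
Let a set $\Sigma$ of consecutive boxes be a union of lines
$\Sigma_1,\dots,\Sigma_k$, and let $\pi$ be a path through the initial and final
corners of each line. Suppose that for all $i,j$ the set $\Sigma_i\cup\Sigma_j$ is
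good, and that every $\pi$-top for both $\Sigma_i$ and $\Sigma_j$ is a $\pi$-top
for $\Sigma_i\cup\Sigma_j$. Then $\Sigma$ is good, and every $\pi$-top for all the
$\Sigma_i$ is a $\pi$-top for $\Sigma$.
\end{lem}

\begin{proof}
Call $w$ a \emph{summit} if it is a top for all $\Sigma_i$. Fix a
$\Theta'$-morphism $\psi'$ and a weight-preserving map $\psi_0$ from summits to
summits, both with values in copies as in Section 2.2. We construct a
$\Sigma$-morphism $\psi$ on $\W$ which extends $\psi'$ and agrees with $\psi_0$ on
summits.

We define $\psi(w)$ for words of a given length, in decreasing lexicographic order
of weight, so that
\begin{itemize}
\item[$(*)$] for each $j$, some $\Sigma_j$-morphism sends $w$ to $\psi(w)$.
\end{itemize}
For a summit put $\psi(w)=\psi_0(w)$; then $(*)$ holds by (G1) for lines. If $w$ is
not a top for $\Sigma_i$, define a candidate $\psi_i(w)$ as follows. If the
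$\Sigma_i$-class of $w$ is atypical, use the extension of $\psi'$. If it is typical
with top $h$, use the $\Sigma_i$-morphism with $h\mapsto\psi(h)$.

We must show that the candidates agree and satisfy $(*)$. Take any $j$, and let
$F$ be the $(\Sigma_i\cup\Sigma_j)$-class of $w$. If $F$ is atypical, let $\theta$
be the extension of $\psi'$ to $F$. If $F$ is typical, its top $h$ has larger
weight than $w$. By $(*)$, $\psi(h)$ is a top for $\Sigma_i$ and $\Sigma_j$, hence
for their union. By (G1) there is an isomorphism $\theta$ on $F$ with
$\theta(h)=\psi(h)$.

Let $v\in F$ be $w$ or have larger weight. We claim that the candidates
$\psi_i(v)$ and $\psi_j(v)$, when defined, equal $\theta(v)$. Use induction on
decreasing weight. On an atypical $\Sigma_i$- or $\Sigma_j$-class, the claim
follows from the uniqueness of extensions. On a typical one it suffices that
$\psi=\theta$ at its top $v'$. If $v'$ has a candidate for $i$ or $j$, this holds
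by induction. Otherwise $v'$ is a top for both lines, so $F$ is typical and $v'=h$.
This proves the claim. Taking $v=w$ shows that the candidates agree and that
their common value $\psi(w)$ satisfies $(*)$. By construction, $\psi$ is a
morphism on every $\Sigma_i$-class. In particular (G2) holds.

Now let $\psi'$ be the inclusion into one copy, and let $\psi_0$ send each summit
to itself in a further copy of its own. A morphism maps a class into a single
copy. So a $\Sigma$-class containing a summit is typical and contains no other
summit. As a top for $\Sigma$ is a summit, the summits are exactly the tops for
$\Sigma$.

Finally, let a top $h$ have weight $\delta_\Sigma^\pi M_{\bmu}M$. Append a word of
weight $M$ to the words of Lemma \ref{model}. This gives a standard class whose
top $h'$ has the same weight as $h$. Choosing $\psi_0$ to exchange $h$ and $h'$
gives mutually inverse morphisms between the two classes. This proves (G1).
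\end{proof}

\begin{prop}\label{good}
The ribbon $\Theta$ is good.
\end{prop}

\begin{proof}
We apply Lemma \ref{glue} to the arms of $\Theta$ and $\pi=\pi_\Theta$. For equal or
non-consecutive arms, the hypotheses follow from Lemma \ref{base} and commutation.
Consider two consecutive arms. By symmetry they are $X\times Y'Y''$ and
$X''\times Y''$, where $X$ and $Y''$ are single blocks. If $Y'$ is empty, their
union is a line, and Corollary \ref{linetop} applies.

Otherwise let $\Sigma_1,\Sigma_2,\Sigma_3$ be the lines $X\times Y'$, $X\times Y''$
and $X''\times Y''$. Let $\rho$ be obtained from $\pi$ by changing $X<Y'$ into
$Y'<X$. Then $\Sigma_1\cup\Sigma_2$ and $\Sigma_2\cup\Sigma_3$ are lines, and
$\Sigma_1$ precedes $\Sigma_3$. By Lemma \ref{base} and Corollary \ref{linetop},
Lemma \ref{glue} applies to these three lines and $\rho$. So the union of the two
arms is good.

Let $w$ be a $\pi$-top for both arms, and let $w'$ be the $\rho$-top of its class
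for the first arm. By Corollary \ref{twotops}, $w'$ is obtained from $w$ by
$\Sigma_1$-moves, so it is still a top for $\Sigma_3$. By Lemma \ref{glue}, $w'$ is
the $\rho$-top for the union. By Corollary \ref{twotops} again, the $\pi$-top for
the union lies in the $\Sigma_1$-class of $w'$, so it is $w$.
\end{proof}

\subsection{Classification}
Put $\Theta_0=\Theta$ and $\Theta_{d+1}=\Theta_d'$, and let $E_d$ be the set of
cells of $\Theta_d$. By Lemma \ref{geom}(1), this agrees with Definition
\ref{thetad}. On a grid with $mn=0$ every class is typical and is a copy of some
$\B(\lambda)$, so (G1) and Lemma \ref{model} hold trivially.

\begin{thm}\label{classify}
For an atypical $\Theta$-class $C$, the set $C'=\iota_c^{-1}(C)$ is a
$\Theta'$-class, independent of $c\in E$. The map $C\mapsto C'$ is a bijection
from the atypical $\Theta$-classes to the $\Theta'$-classes, and $C_1\cong C_2$ if
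$C_1'\cong C_2'$.
\end{thm}

\begin{proof}
By Lemma \ref{slide}(1) and Proposition \ref{connect}, $C'$ is independent of $c$
and is a union of classes. Apply (G2) to the morphism that sends each
$\Theta'$-class identically into a copy of its own. Since $C$ is mapped into one
copy, $C'$ is a single class. For the last assertion, extend an isomorphism
$C_1'\to C_2'$ and its inverse by the identity on the other classes, and apply
(G2).
\end{proof}

Starting from a class $C$, apply $C\mapsto C'$ until a typical class is reached.
Suppose this takes $d$ steps and the resulting character is
$\Delta_{\Theta_d}s_{\bmu}$. We call $(d,\bmu)$ the \emph{type} of $C$. It is
determined by $\ch C$, by \eqref{cancel}. Theorem \ref{classify}, (G1) and Lemma
\ref{model} give the following.

\begin{cor}\label{types}
Two $\Theta$-classes are isomorphic if and only if they have the same type. Every
pair $(d,\bmu)$ occurs, where $0\le d\le\min(m,n)$ and $\bmu$ is a multipartition
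for $\Theta_d$.
\end{cor}

\section{Highest weights}

\subsection{An upper bound}
Fix a type $(d,\bmu)$. Let $X_*\times Y_*$ be the last box of $\Theta_d$, with
initial corner $o_*$. Let $\nu$ be the partition formed by the
$|X_*|\times|Y_*|$ rectangle, with $\mu^{X_*}$ on the right and the conjugate of
$\mu^{Y_*}$ below. Put $D=E_d\cup(o_*+\nu)$, and let $M_*$ be the factor of
$M_{\bmu}$ coming from the blocks other than $X_*,Y_*$. For a path $\pi$ in the
$m\times n$ grid, define
\begin{equation}\label{hw}
\Lambda^\pi(d,\bmu)=M_*\prod_{(i,j)\in D}\min\nolimits_\pi(x_i,y_j),
\end{equation}
where a letter not in the alphabet is ignored.

For a lattice point $z=(a,b)$, let $n_z$ count the letters $x_i$ with $i\le a$ and
$y_j$ with $j\le b$ in a word or monomial. Put
\[
\gamma(z)=n_z(M_*)+|D\cap\hk(z)|.
\]
Then $\gamma$ is increasing, and $\gamma(z)=n_z(\Lambda^\pi(d,\bmu))$ for $z\in\pi$.
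For a rectangle $R$ and $z\ge o_R$, put
\[
\phi_{R,z}(w)=n_{o_R}(w)+|\sh_R(w)\cap\hk(z-o_R)|.
\]
If $z\in R$, this is the maximum of $n_z$ on the $R$-class of $w$, by (T4). For any
$z\ge o_R$ it is the same maximum once we discard the letters after $R$ and enlarge
$R$ by enough new letters at its end. Also, moving $t_R$ forward enlarges
$\sh_R(w)$. It follows that $\phi_{R,z}\le\phi_{R_1,z}$ whenever $R\subset R_1$.

\begin{prop}\label{bound}
Let $C$ be a $\Theta$-class of type $(d,\bmu)$, and let $A$ be a box. Suppose that
$z\in A$, or that $A$ is the last box and $z\ge o_A$. Then
$\phi_{A,z}\le\gamma(z)$ on $C$.
\end{prop}

\begin{proof}
Write $\phi=\phi_{A,z}$. We induct on $d$.

\emph{Step 1.} Let $A\in\Sigma$, and let $\rho$ be a path through $o_A$ and $t_A$.
We claim that on a standard $\Sigma$-class, $\phi$ is largest at the $\rho$-top $h$.
If $z\in A$, then by Corollary \ref{twotops} the $A$-class of $h$ contains the top
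for a path through $z$, and that top maximizes $n_z$. If $A=X\times Y$ is the last
box, then $\phi(w)$ is the length of $w$ minus $|\sh_A(w)\setminus\hk(z-o_A)|$. The
character of the class is $hs_{\sh_A(h)}$, in the letters of $A$, times a
polynomial that is Schur positive in $X$ and $Y$. By (T4),
$\sh_A(w)\supset\sh_A(h)$ throughout the class. This proves the claim. If $d=0$ and
$\Sigma=\Theta$, the maximum is $\gamma(z)$. From now on let $d\ge1$.

\emph{Step 2.} In the situation of Lemma \ref{glue}, let $A\in\Sigma_i$. We claim
that the maximum of $\phi$ on an atypical $\Sigma$-class is attained in an atypical
$(\Sigma_i\cup\Sigma_j)$-class for some $j$. Take the union of the
$\Sigma_i$-classes in which the maximum is attained, and in it an element $w$ of
lexicographically largest weight. Suppose the $(\Sigma_i\cup\Sigma_j)$-class of $w$
is typical. By Step 1 and Corollary \ref{twotops}, the maximum is attained in the
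$\Sigma_i$-class of its top, so $w$ is that top. This cannot hold for all $j$,
since $w$ is not a summit.

Apply this to the two uses of Lemma \ref{glue} in Proposition \ref{good}. We find
that the maximum of $\phi$ on $C$ is attained at an element $w$ which is atypical
for a line that either precedes $A$, follows $A$, or contains $A$.

\emph{Step 3.} In the first two cases the moves of the line do not change $\phi$.
So we may assume $w=\iota_cu$, with $u\in C'$ and $c$ in the line. Then $\phi(w)$
equals $\phi_{A-\one,z-\one}(u)$ or $\phi_{A,z}(u)$, respectively. The bound follows
from Lemma \ref{geom}(3) and induction. (If $A$ is last, $A-\one$ lies in the last
box of $\Theta'$.)

In the third case let $L=[o,t]$ be the rectangle of the line. For some $u\in C'$,
\[
\phi(w)\le\phi_{L,z}(w)=\phi_{L^\flat,z}(u).
\]
If $L$ meets the last row or column, or if $z\in L^\flat$, we conclude by Lemma
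\ref{geom}(4) and induction. Otherwise $z\in L\setminus L^\flat$. The case $z=t$
reduces to $z=t-\one$. By symmetry, assume that $z$ is on the right side of $L$ and
$z\neq t$.

Put $z^-=z-(0,1)$. Replace $u$ by the highest element of its $L^\flat$-class for a
path through $z^-$. Its letters in the segment $R=[z^-,t-\one]$ fill the part of
$\sh_{L^\flat}(u)$ outside $\hk(z^--o)$. Hence
$\phi_{L^\flat,z}(u)=\phi_{R,z}(u)$. The rectangle $[z^-,t-(1,0)]$ contains $R$ and
$z$. It lies in the last column of $L$, whose cells are in $E'$, and by
\eqref{three} no cut of $\Theta'$ crosses it. So it lies in a box of $\Theta'$, and
induction applies.
\end{proof}

\subsection{Highest weight elements}
\begin{prop}\label{highest}
Let $\pi$ be a path each of whose steps lies in a box of $\Theta$. For the order
$\pi$, a class $C$ of type $(d,\bmu)$ has a highest element, of weight
$\Lambda^\pi(d,\bmu)$. Different types have different weights $\Lambda^\pi$.
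\end{prop}

\begin{proof}
By Proposition \ref{bound}, all weights of $C$ are at most
$\Lambda^\pi=\Lambda^\pi(d,\bmu)$. We show by induction on $d$ that this weight
occurs exactly once. For $d=0$ it is $\delta^\pi_\Theta M_{\bmu}$, and $C$ is
standard.

Let $d\ge1$. By symmetry, $\pi$ ends with $x_my_{b+1}\cdots y_n$, where
$q=n-b\ge1$. Put $z_0=(m-1,b)$ and $L=[z_0,(m,n)]$. The cells of $L$ are in $E$,
and we regard $L$ as a line, divided by the $y$-cuts of $\Theta$. Deleting $x_m$ and
$y_{b+1}$ from $\pi$ gives a path $\pi'$. By Lemma \ref{geom}(3),(4), its steps lie
in boxes of $\Theta'$, and $z_0$ lies in the last box of $\Theta'$. In particular
$z_0\ge o_*$.

Thus $D\setminus\hk(z_0)$ is a translate of a partition $\kappa$. It has fewer than
$q$ columns, because $D\subset\hk(m-1,n-1)$. By \eqref{hw}, both $\Lambda^\pi$ and
$\Lambda^{\pi'}$ have the form $M\cdot\wt(H_\kappa)$, with the same monomial $M$ in
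the letters before $z_0$. Here $H_\kappa$ is taken in $L$ and in $L^\flat$,
respectively.

Let $u$ be the highest element of $C'$, and let $c$ be the last cell. Then
$\bP_{L^\flat}(u)=H_\kappa$. By Proposition \ref{line}(1), the $L$-class of
$\iota_cu$ lies in $C$. It contains exactly one element of weight $\Lambda^\pi$.

Conversely, let $w\in C$ have weight $\Lambda^\pi$. It contains $x_m$ exactly
$\kappa_1<q$ times, whereas a top for the line $L$ contains $x_m$ at least $q$
times. As $\wt(w)$ is maximal, the class of $w$ for this line is atypical. It is
therefore a whole $L$-class, and $\bP_L(w)=H_\kappa$. This class contains an element
$\iota_cu_1$, where $u_1\in C'$ has weight $\Lambda^{\pi'}$. So $u_1=u$, and $w$ is
the element already found.

Finally, when $m,n\ge1$, the exponent of $x_m$ in $\Lambda^\pi$ is at least $q$
exactly when $d=0$. If $d=0$, then $\Lambda^\pi$ determines $\bmu$. If $d\ge1$, it
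determines $M$ and $\kappa$, hence $\Lambda^{\pi'}$, hence the type by induction.
\end{proof}

Taking $\Theta=\Theta_0(\cS)$ and $\pi=\cS$ in Corollary \ref{types} and Proposition
\ref{highest}, we obtain our main result.

\begin{thm}\label{main}
Let $\cS$ be any finite linearly ordered $\mathbb{Z}_2$-graded set.
\begin{itemize}
\item[(1)] Every connected component of $\W_\cS$ has a highest element.
\item[(2)] Two components are isomorphic if and only if they have the same highest
weight.
\item[(3)] The highest weights are the monomials $\Lambda^{\cS}(d,\bmu)$ of
\eqref{hw}, where $0\le d\le\min(m,n)$ and $\bmu$ is a multipartition for
$\Theta_d(\cS)$. These monomials are pairwise distinct.
\item[(4)] A component of type $(0,\bmu)$ has character
$\Delta_{\Theta_0(\cS)}s_{\bmu}$.
\end{itemize}
\end{thm}

\begin{ex}
Let $\cS=\{x_1<y_1<y_2<x_2<y_3<x_3\}$. Then $\Theta_0$ has six cells. The ribbon
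$\Theta_1$ fills the $2\times2$ grid, with blocks $\{x_1\}$, $\{x_2\}$ and
$\{y_1,y_2\}$, and $\Theta_2$ is a single cell. Words of length $5$ therefore give
eight isomorphism classes of components. Five have $d=2$ and correspond to the
hooks. Three have $d=1$, with highest weights
\[
x_1^3y_1y_2,\qquad x_1^2y_1y_2x_2,\qquad x_1^2y_1^2y_2.
\]
In two even and two odd variables,
$hs_{(3,2)}=\Delta_{\Theta_1}\cdot(x_1+x_2)$. So $\B(3,2)$ has two components, with
the first two of these highest weights.
\end{ex}

\begin{rem}
Flips and the maps $\iota_c$ preserve $\bQ$. So Theorem \ref{classify} and Lemma
\ref{glue} give a branching rule. For $d<\min(m,n)$, the multiplicity of the type
$(d,\bmu)$ in $\B(\lambda)$ is the number of tableaux of shape $\lambda$, in the
order $\pi=\pi_{\Theta_d}$, that have weight $\delta^\pi_{\Theta_d}M_{\bmu}$ and are
tops for every arm of $\Theta_d$. Proposition \ref{line}(2) makes the last
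condition explicit. If no two isotropic simple roots are adjacent, then $\Theta_1$
has no cuts, and each $\B(\lambda)$ has at most one atypical component.
\end{rem}

\section{Characters}

\subsection{Characterization of the character ring}
Let $\cR_\cS$ be the ring of polynomials $f$ in the letters of $\cS$, with integer
coefficients, such that for every successive pair $s<s'$ in $\cS$:
\begin{itemize}
\item[(1)] if $s,s'$ have the same parity, $f$ is symmetric in $s$ and $s'$;
\item[(2)] if not, $f|_{s=-s'=t}$ is independent of $t$.
\end{itemize}

\begin{thm}\label{ring}
The characters of the isomorphism classes of connected components of $\W_\cS$ form
a $\mathbb{Z}$-basis of $\cR_\cS$.
\end{thm}

\begin{proof}
For a ribbon $\Theta$, let $\cR_\Theta$ be the ring of integer polynomials that are
symmetric in each block and satisfy (2) for the letters of each cell of $E$. Then
$\cR_\cS=\cR_{\Theta_0(\cS)}$. The characters of $\Theta$-classes lie in
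$\cR_\Theta$ by \eqref{cancel}. For $\Theta_0(\cS)$ they are linearly independent by
Theorem \ref{main}. We show by induction on $\min(m,n)$ that they span
$\cR_\Theta$. If $mn=0$, they are the Schur polynomials.

For $f\in\cR_\Theta$ and $c\in E$, let $f_c$ be obtained by setting the letters of
$c$ to zero and renumbering. If $(i,j)$ and $(i+1,j)$ are in $E$, the substitution
$x_i=x_{i+1}=-y_j$ shows that $f_{(i,j)}=f_{(i+1,j)}$. The same holds in rows. So
$f'=f_c$ is independent of $c$.

Suppose that $a$ is not an $x$-cut of $\Theta'$. Choose a column $j$ as in
\eqref{three}, and substitute $x_a=x_{a+2}=-y_j$. Cancelling $x_a$ or $x_{a+2}$
against $y_j$ shows that $f'$ is symmetric in $x_a,x_{a+1}$. The odd blocks are
treated in the same way. Taking for $c$ the last and the first cell shows that $f'$
satisfies (2) on $E^\circ$, hence on $E'$ by Lemma \ref{geom}(2). Thus
$f'\in\cR_{\Theta'}$.

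By \eqref{cancel}, $(\ch C)'=\ch C'$ for atypical $C$. By induction and Theorem
\ref{classify}, we may subtract characters from $f$ and assume $f'=0$. Then
$\Delta_\Theta$ divides $f$, and the quotient is symmetric in each block. So $f$ is
an integer combination of the $\Delta_\Theta s_{\bmu}$, which are characters by
Lemma \ref{model}.
\end{proof}

In particular, the decomposition of any $\B(\lambda)$, or of any tensor product of
components, is determined by its character, and the structure constants of
$\cR_\cS$ in this basis are non-negative.

\subsection{Infinite alphabets}
Let $\cS=\{s_1<s_2<\cdots\}$ have arbitrary parities, and let $\cS_N$ consist of its
first $N$ letters. Let $\cR_\cS$ be the ring of integer power series of bounded
degree satisfying (1) and (2).

\begin{cor}
Parts {\rm(1)} and {\rm(2)} of Theorem \ref{main}, and Theorem \ref{ring}, hold for
$\cS$. The highest weights for $\cS$ are the monomials that are highest weights for
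$\cS_N$ for all large $N$.
\end{cor}

\begin{proof}
If a word contains $s_{k+1}$ but not $s_k$, a raising operator applies to it. So a
highest element of length $r$ uses only letters of $\cS_r$, and there are finitely
many such words.

The component of a word $w$ is the increasing union of its components in the
$\W_{\cS_N}$. Their highest weights increase with $N$, so their highest elements
stabilize. This proves (1). An isomorphism is determined by its value on the
highest element, so the isomorphisms for large $N$ are compatible, which proves
(2). If $\Lambda$ is a highest weight for all large $N$, then some word of weight
$\Lambda$ is highest for infinitely many $N$, and hence for $\cS$.

Let $f\in\cR_\cS$ be non-zero and homogeneous of degree $r$. By Theorems
\ref{main} and \ref{ring}, for large $N$ the lexicographically largest monomial of
its truncation to $\cS_N$ is a highest weight for $\cS_N$. It involves only
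$\cS_r$, so it does not depend on $N$, and it is a highest weight for $\cS$.
Subtract the corresponding multiple of a character and repeat. After finitely many
steps we reach zero. The characters are linearly independent, since their highest
weights are distinct.
\end{proof}

\end{document}
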